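\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bT}{\mathbb T}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\tp}{\mathsf T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\large \bf Non-perturbative equivalence of the Freedman-Townsend model\\
and the principal chiral $\sigma$-model in arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
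\end{center}

\begin{abstract}
\baselineskip=14pt
The Freedman-Townsend model is put on a lattice with its full reducible gauge symmetry preserved, for any compact connected group and any dimension $d\geq 2$. An exact local solution of the quantum master equation is constructed in terms of group-valued link variables. On a contractible lattice, the resulting Batalin-Vilkovisky integral is proved to equal the path integral of the principal chiral $\sigma$-model, at every coupling and in every non-degenerate linear gauge. The equality includes sources for the tensor field strength. On non-simply connected lattices, with zero modes omitted, twisted sectors can spoil the equivalence. Their weights are computed for finite fundamental groups and for the $SU(N)$ model on a torus.
\end{abstract}

In $d$ Euclidean dimensions, the non-Abelian antisymmetric tensor model of Freedman and Townsend \cite{FT} has the action
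\be\label{FT}
{\mathscr S}_{\rm FT}(B,H)=\int\Big\{\frac{\beta}{2}\,\la H\wedge *H\ra-\ri\,\la F\wedge B\ra\Big\}~,\qquad F=\rd H+H\wedge H~.
\ee
The one-form $H$ and the $(d-2)$-form $B$ take values in the Lie algebra $\fg$ of a compact connected group $G$.\footnote{We fix an invariant inner product $\la\,,\ra$ on $\fg$. Measures and volumes on $G$ and its subgroups are the corresponding Riemannian ones. The volume of a finite group is its order.} The equation of motion $F=0$ is solved locally by $H=g^{-1}\rd g$, and this turns \eqref{FT} into the principal chiral $\sigma$-model
\be\label{PCM}
{\mathscr S}_\sigma(g)=\frac{\beta}{2}\int\la g^{-1}\rd g\wedge *\,g^{-1}\rd g\ra~.
\ee
For $d\geq3$ the Bianchi identity makes \eqref{FT} invariant under
\be\label{gauge}
\delta B=\nabla\lambda~,\qquad \delta H=0~.
\ee
For $d\geq4$ these transformations are reducible on shell, with $d-3$ stages of reducibility. The natural tool for quantization is therefore the Batalin-Vilkovisky (BV) method \cite{BV}.

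Buchbinder and Kuzenko \cite{BK} applied this method in flat four-dimensional space. They argued that the two models have the same partition function and the same correlators of $H$. Other studies of the quantization and of the equivalence include \cite{FrTs,dAGM,SF,Nielsen}, and the duality has recently been revisited in a presymplectic framework \cite{DDG}. The argument of \cite{BK} is formal. It changes variables in an unregularized functional integral, takes for granted that the gauge-fixed constraint has only flat solutions, and treats every flat connection as a pure gauge. Such steps need justification: for $d=2$, a two-loop calculation in dimensional regularization led Subbotin and Tyutin \cite{ST} to dispute the equivalence.

A lattice is the obvious non-perturbative regulator, and chiral spin systems have long been rewritten in terms of constrained link variables \cite{BH}. The difficulty is to keep the symmetry \eqref{gauge} and its reducibility, since the lattice Bianchi identity is non-linear. The closest results concern the topological theory, $\beta=0$. Freidel and Louapre \cite{FL} identified a lattice form of \eqref{gauge} for $d=3$, where it is irreducible. Bonzom and Smerlak \cite{BS} treated all $d$ by linearizing the action about a flat connection and formally dividing by infinite volumes. They obtained the Reidemeister torsion, in agreement with \cite{Schwarz,BT,BNG}. Mnev \cite{Mnev} and Cattaneo, Mnev and Reshetikhin \cite{CMR} constructed non-linear cellular BV actions as power series in Lie-algebra-valued fields, and quantized them perturbatively.

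Here we construct an exact local BV action for group-valued links and evaluate the full interacting ghost integral. The main result is that, on a contractible lattice of any dimension $d\geq2$, the Freedman-Townsend path integral with an arbitrary smooth weight $f$ on the link variables is
\be\label{main}
Z[f]=\frac{1}{\Vol G}\int\prod_x\rd g_x\; f\big(\{g_x^{-1}g_y\}\big)~.
\ee
This is an identity between finite-dimensional integrals. It holds in the covariant gauge of \cite{BK} and in every other non-degenerate linear gauge. We then find what replaces it on other topologies. The torsion weight that appears there is the one anticipated in \cite{BS}; what is new is its derivation from the non-linear gauge theory.

\medskip
Let us describe the lattice model. Let $K$ be a finite connected regular cell complex of dimension $d$, with $n$ sites, whose closed cells are simplices or cubes. It may be a box in $\mathbb Z^d$, a periodic lattice or a triangulated manifold. Each cell $c$ is given an orientation and a base vertex $x_c$, which for a link is its initial point. We write $C^k$ for the space of $\fg$-valued $k$-cochains, with inner product $\sum_c\la a_c,b_c\ra$, and $\tp$ for transposition.

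The field $H$ is replaced by link variables $U_{xy}=U_{yx}^{-1}\in G$. Let $U_p$ be the holonomy around a plaquette $p$, starting at $x_p$. As in \cite{Luscher}, we call $U$ admissible if every $U_p$ lies within a small distance $\varepsilon$ of the identity. For such $U$ we put $F_p=\log U_p$ and
\be\label{lattice}
{\mathscr S}(B,U)=S_0(U)-\ri\la F(U),B\ra~,\qquad B\in C^2~.
\ee
Thus $B$ is a $(d-2)$-form on the dual lattice. The standard choice
\be\label{S0}
S_0(U)=\sum_{{\rm links}\ e}\beta_e\,{\rm Re}\,{\rm tr}\,(1-U_e)
\ee
has \eqref{FT} as its naive continuum limit, with the metric encoded in the weights $\beta_e$. Then $S_0(\{g_x^{-1}g_y\})$ is the usual lattice form of \eqref{PCM}. Admissibility is imposed by a factor $\chi(U)=\prod_p\chi_0(U_p)$ in the path integral. Here $\chi_0$ is smooth, equals 1 near the identity and has compact support in the $\varepsilon$-ball. The results will not depend on $\chi_0$.

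We shall use the site rotations $U^g_{xy}=g_x^{-1}U_{xy}g_y$, which act on cochains by $a_c\to\Ad(g_{x_c}^{-1})a_c$. Only the constant ones preserve \eqref{S0}. Let $\cN$ be the compact set of flat configurations, those with all $U_p=1$. For $U\in\cN$ the covariant coboundary $\nabla_k:C^k\to C^{k+1}$ is
\be
(\nabla_k a)_c=\sum_{c'}[c:c']\,\Ad(U_{x_cx_{c'}})\,a_{c'}~,\qquad \nabla_{k+1}\nabla_k=0~.
\ee
Here $[c:c']$ is the incidence number and $U_{x_cx_{c'}}$ is parallel transport within the closure of $c$. If variations are written as $\delta U_e=u_eU_e$, then $\nabla_0$ is the derivative of $g\mapsto U^g$ and $\nabla_1$ is the derivative of $F$. We denote the cohomology of $\nabla$ by $\cH^k(U)$ and the product of the non-zero singular values of $\nabla_k$ by $D_k(U)$. On a simply connected complex every flat $U$ is a rotation of $U=1$.

\medskip
Our first task is to solve the master equation. The minimal fields are $U$ and $B_k\in C^k$, $2\leq k\leq d$. Here $B_2=B$, $B_3$ is the ghost, $B_4$ is the ghost for ghost, and so on. The field $B_k$ has ghost number $k-2$, and its antifield $a_k\equiv B^*_k$ has ghost number $1-k$. Grassmann parity is ghost number modulo 2. The component of $a_k$ on a $k$-cell $c$ is written $a_c$.

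{\bf Theorem 1.} {\it There is an $\varepsilon>0$, depending only on $G$ and $d$, for which the following holds. To each cell $c$ with $\dim c\geq2$ one can assign a $\fg$-valued function $q_c(U,a)$ of ghost number $2-\dim c$, smooth in admissible $U$ and polynomial in $a$, such that:
\begin{itemize}
\item[\rm(a)] $q_p=F_p$ for plaquettes. Each $q_c$ involves only the links of $c$ and the antifields of its proper faces, and is covariant under site rotations.
\item[\rm(b)] The operator $Q=\sum_c\la q_c,\partial_l/\partial a_c\ra$ satisfies $Q^2=0$.
\item[\rm(c)] For $k\geq3$, the $k$-cochain $q_k$ with components $q_c$ is
\be\label{q}
q_k=R_{k-1}(U)\,a_{k-1}+\nu_k(U;a_2,\dots,a_{k-2})~,\qquad R_{k-1}\big|_{\cN}=\nabla_{k-1}~,
\ee
where $\nu_k$ is at least quadratic in the antifields.
\end{itemize}}

The shape of \eqref{q} is forced by ghost number, so the content of (c) is the value of $R_{k-1}$ on $\cN$. The operator $Q$ is a Koszul-Tate differential \cite{HT}, and we build it cell by cell, as is done for the power series of \cite{CMR}. Related algebraic resolutions of spaces of flat connections were given by Kapranov \cite{Kapranov}.

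During the proof, a function on a subcomplex $P$ means a polynomial in the antifields of $P$ whose coefficients are smooth on some neighbourhood of the flat set $\cN_P$. This neighbourhood may be shrunk. Recall that $P$ is collapsible if it can be reduced to a vertex by removing, in order, pairs of cells $(e_1',e_1),(e_2',e_2),\dots$, where $e_i'$ is a facet of $e_i$ and is a proper face of no other remaining cell. We need a version of the Poincar\'e lemma.

{\bf Lemma 1.} {\it Suppose that $P$ is collapsible and that functions $q_c$ obeying {\rm(a)--(c)} are given on its cells. Let $\omega$ be a function on $P$ with $Q\omega=0$. If $\omega$ has negative ghost number, or has ghost number zero and vanishes on $\cN_P$, then $\omega$ is $Q$-exact.}

To prove the lemma, note that the links among the $e_i$ form a maximal tree. Call their variables $u$. We claim that
\be\label{coords}
u~,\qquad a_{e_i}~,\qquad q_{e_i}\qquad(\dim e_i\geq2)
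\ee
are coordinates near $\cN_P$. All proper faces of $e_i$ other than $e_i'$ survive step $i$, so we may solve for the variables on the cells $e_i'$ in reverse order. If $e_i$ is a plaquette, the link $e_i'$ occurs once in its holonomy. It is therefore determined by $F_{e_i}$ and the other links. If $\dim e_i\geq3$, then by (c) the antifield $a_{e_i'}$ occurs linearly in $q_{e_i}$. Its coefficient is $\pm\Ad$ of a group element on $\cN_P$, hence invertible nearby. This proves the claim. Every $u$ extends to a flat configuration $g_x^{-1}g_y$, so in these coordinates $\cN_P$ is the set where all $F_{e_i}$ vanish.

In the coordinates \eqref{coords}, property (b) gives $Q=\sum_i\la q_{e_i},\partial_l/\partial a_{e_i}\ra$. Its anticommutator with $\sum_i\la a_{e_i},\partial_l/\partial q_{e_i}\ra$ generates the scaling $(a,q)\to(ta,tq)$. By compactness, we may take the neighbourhood to be given by a ball in the $F_{e_i}$ with $u$ arbitrary. Then
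\be\label{homotopy}
\omega-\omega\big|_{a=q=0}=(Qh+hQ)\,\omega~,\qquad
h\omega=\int_0^1\rd t\sum_i\Big\la a_{e_i},\frac{\partial_l\omega}{\partial q_{e_i}}(u,ta,tq)\Big\ra~.
\ee
Under either hypothesis $\omega|_{a=q=0}=0$. Hence $\omega=Qh\omega$, and the lemma is proved.

We now prove Theorem 1 by induction on $k=\dim c$, starting from $q_p=F_p$. Let $k\geq3$. Choose a facet $c_0$ of $c$, and let $P$ be the boundary of $c$ with the interior of $c_0$ removed. If $c$ is a simplex, $P$ is a cone. If $c$ is a cube, $P$ collapses onto the facet opposite to $c_0$. In both cases $P$ is collapsible. It contains all links of $c$, and since it is simply connected, flatness on $P$ is the same as flatness on $c$.

Let $\Gamma$ be the parallel transport from $x_c$ to $x_{c_0}$ along a fixed path in $P$, and put $\omega=\Ad(\Gamma)\,q_{c_0}$. By (a) this is a function on $P$, and by (b) it is $Q$-closed. Its ghost number is $3-k$, and for $k=3$ it vanishes on $\cN_P$. Lemma 1 gives $\omega=Qy$ with $y$ a function on $P$. The function $\omega$ is covariant and $Q$ commutes with site rotations. We can therefore make $y$ covariant by averaging over the rotations at the vertices of $c$. Define
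\be\label{recursion}
q_c=[c:c_0]\,\big(\Ad(\Gamma)\,a_{c_0}-y\big)~.
\ee
Then (a) holds, and $Qq_c=0$, which is (b).

It remains to check (c). Let $R_c\,a_{k-1}$ be the linear part of $q_c$. At a flat point we have $R_c\nabla_{k-2}=0$. For $k=3$ this follows by differentiating the identity $Qq_c=R_cF=0$. For $k\geq4$ it is the part of $Qq_c=0$ linear in antifields, because the non-linear terms of $q_c$ contribute to that part only through $Qa_2=F$. Thus the maps $a\mapsto R_ca$ and $a\mapsto(\nabla_{k-1}a)_c$ both annihilate coboundaries. By \eqref{recursion} they have the same coefficient of $a_{c_0}$. Their difference is therefore a map on $C^{k-1}(P)$ that annihilates coboundaries. Since $P$ is contractible and of dimension $k-1$, every $(k-1)$-cochain on $P$ is a coboundary. The difference vanishes, which is (c).

Finally, there are finitely many shapes of cells of dimension at most $d$, and finitely many ways to make the combinatorial choices above for a cell and its faces. So only finitely many neighbourhoods occur. By compactness, each contains all configurations whose plaquettes are close enough to the identity. This gives an $\varepsilon$ independent of $K$ and completes the proof.

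For example, on a tetrahedron with vertices $0,1,2,3$ put $\Phi(X,Y,Z)=\log(\re^X\re^Y\re^{-Z})$. The Bianchi identity reads $\Ad(U_{01})F_{123}=\Phi(F_{012},F_{023},F_{013})$, and \eqref{recursion} becomes
\be
q_{0123}=\Ad(U_{01})\,a_{123}-\int_0^1\rd t\;\Phi'(tF_{012},tF_{023},tF_{013})\cdot(a_{012},a_{023},a_{013})~.
\ee

The BV action in the minimal sector is
\be\label{Smin}
S_{\min}=S_0(U)-\ri\sum_{k=2}^d\la q_k(U,a),B_k\ra~.
\ee
It is local and reduces to \eqref{lattice} at $a=0$. It does not contain the antifield of $U$, so $(S_{\min},S_{\min})$ is proportional to $\sum_k\la Qq_k,B_k\ra=0$. Also $\Delta S_{\min}=0$ for the BV Laplacian $\Delta$, since $q_c$ does not depend on $a_c$. Hence \eqref{Smin} {\it solves the quantum master equation exactly}, with the Haar measure for $U$. This remains true when $\re^{-S_{\min}}$ is multiplied by any function of $U$, such as $\chi$. The relation $Qq_3=0$ reads
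\be\label{Bianchi}
R_2(U)\,F(U)=0~.
\ee
It shows that $\delta B=R_2^\tp\lambda$, $\delta U=0$, with $\lambda\in C^3$, is an exact local symmetry of \eqref{lattice}.

\medskip
The next step is to fix the gauge. We use the non-minimal fields of \cite{BV}, collected in the spaces
\[
V_k=C^k\oplus C^{k+2}\oplus C^{k+4}\oplus\dots=C^k\oplus V_{k+2}~,
\]
with $V_k=0$ for $k>d$. For $x\in V_k$, let $x^{\low}$ be its component in $C^k$. A linear gauge is a set of maps $\sigma_k(U):C^k\to C^{k+1}$, $2\leq k<d$, smooth in $U$ and otherwise arbitrary. The covariant gauge is $\sigma_k=R_k$. Define $M_k:V_{k+1}\to V_k$ recursively by
\be\label{M}
M_d=0~,\qquad M_k\,x=\big(\sigma_k^\tp x^{\low},\;M_{k+1}^\tp x\big)~.
\ee

For $3\leq k\leq d$ we introduce antighosts and multipliers $\bar C_k,\pi_k\in V_k$, of ghost numbers $2-k$ and $3-k$. We also introduce extra ghosts and multipliers $B'_{k-1},\pi'_k\in V_{k+1}$, of ghost numbers $k-3$ and $k-2$. Put $b_k=(B_k,B'_k)\in V_k$, with $b_d=B_d$. The full action and the gauge fermion are
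\be
S=S_{\min}-\ri\sum_{k=3}^d\Big(\la\pi_k,\bar C_k^*\ra+\la B'^{\,*}_{k-1},\pi'_k\ra\Big)~,\qquad
\Psi=\sum_{k=2}^{d-1}\la M_k\bar C_{k+1},b_k\ra~.
\ee
Replacing the antifields by the derivatives of $\Psi$ gives $a_k=\sigma_k^\tp\bar C_{k+1}^{\low}$ and $S=S_0-\ri I$, where
\be\label{I}
I=\sum_{k=2}^d\la q_k+M_k\pi_{k+1},\,b_k\ra+\sum_{k=3}^d\la M_k^\tp\bar C_k,\,\pi'_k\ra~.
\ee
The path integral of the lattice Freedman-Townsend model is
\be\label{Z}
Z[f]=\int\rd U\,\rd\bar C\,\rd\pi\,\rd b\,\rd\pi'\;f(U)\,\re^{\ri I}~.
\ee
Here $f$ is any smooth function with compact support in the admissible set. The choice $f=\chi\,\cO\,\re^{-S_0}$ gives the unnormalized expectation value of $\cO(U)$.

For $d=4$ the fields $B_3$, $B_4$, $\bar C_3$, $\bar C_4$, $B'_2$ are the fields $C$, $\eta$, $\bar C$, $\bar\eta$, $\eta'$ of \cite{BK}. In the covariant gauge, \eqref{I} is the lattice counterpart of the gauge-fixed action of that paper in its Landau limit. The term $\nu_4$ supplies the cubic ghost vertex.

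The action \eqref{I} is linear in $b$ and $\pi'$. We define \eqref{Z} by doing these Fourier and Berezin integrals first, with measures normalized to produce delta functions. This gives
\be\label{delta}
Z[f]=\int\rd U\,\rd\bar C\,\rd\pi\;f(U)\;\delta\big(F+M_2\pi_3\big)\prod_{k=3}^d
\delta\left(T_k\begin{pmatrix}\bar C_k\\ \pi_{k+1}\end{pmatrix}+\begin{pmatrix}\nu_k\\0\end{pmatrix}\right),
\ee
where the ghost operators on $V_k\oplus V_{k+1}$ are
\be\label{T}
T_k=\begin{pmatrix}R_{k-1}\sigma_{k-1}^\tp&M_k\\ M_k^\tp&0\end{pmatrix}.
\ee
The upper left entry acts on $C^k\subset V_k$ and vanishes on $V_{k+2}$. We call a gauge {\it non-degenerate} if all $T_k$ are invertible on $\cN$ and $T_3$ is invertible on the support of $f$.

\medskip
We are now ready to prove the equivalence. We first treat the case without zero modes.

{\bf Theorem 2.} {\it Suppose that $\cH^k(U)=0$ for all $k\geq2$ and all $U\in\cN$. Then $\cN$ is a submanifold. In the covariant gauge, and in every non-degenerate gauge,
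\be\label{local}
Z[f]=\int_{\cN}\rd{\rm vol}\;f\;\prod_{k=1}^{d-1}D_k^{(-1)^k}~.
\ee
If $K$ is contractible, the hypothesis holds and \eqref{local} equals \eqref{main}.}\footnote{The Berezin measure is oriented, on each connected component of $\cN$, so that the product of the fermionic determinants is positive. For simply connected $K$ there is one component, and this only fixes the overall sign of $Z$.}

The proof rests on an identity for the ghost determinants. At a flat point define also
\[
T_2:(\ker\nabla_1)^\perp\oplus V_3\to V_2~,\qquad T_2(u,\pi)=\nabla_1u+M_2\pi~.
\]

{\bf Lemma 2.} {\it Let $U$ be flat, let $\cH^k(U)=0$ for $k\geq2$, and let $T_3,\dots,T_d$ be invertible. Then all $M_k$ are injective, $T_2$ is invertible, and
\be\label{dets}
\prod_{k=2}^d|\det T_k|^{(-1)^{k+1}}=\prod_{k=1}^{d-1}D_k^{(-1)^k}~.
\ee}

To prove it, write $|L|=\det(L^\tp L)^{1/2}$ for an injective map $L$, and identify quotient spaces with orthogonal complements. If $M_{k-1}x=0$, then $T_k(x,0)=0$ by \eqref{M} and \eqref{T}. So all $M_k$ are injective. For $k\geq 2$ put
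\[
Y_k=\ker M_k^\tp\cong V_k/\im M_k~,\qquad W_k=C^k\cap\im M_k=M_kY_{k+1}~,
\]
and put $W_1=(\ker\nabla_1)^\perp$. The map $M_{k-1}$, the coboundary $\nabla_{k-1}$ and the inclusion $C^k\subset V_k$ induce
\be
Y_k\xrightarrow{\ \alpha_k\ }W_{k-1}\xrightarrow{\ \mu_k\ }C^k/W_k\xrightarrow{\ \gamma_k\ }V_k/\im M_k~,
\ee
with $\alpha_k$ present only for $k\geq3$. The map $\alpha_k$ is bijective. So is $\gamma_k$, because $M_{k+1}^\tp$ is onto.

Split $V_k=Y_k\oplus\im M_k$ in \eqref{T}. This shows that $\det T_k=\pm|M_k|^2\det(\gamma_k\mu_k\alpha_k)$, so $\mu_k$ is bijective for $k\geq3$. Suppose that $W_k$ is a complement of $\ker\nabla_k=\im\nabla_{k-1}$, as is true for $W_d=0$. Then bijectivity of $\mu_k$ says that $W_{k-1}$ is a complement of $\ker\nabla_{k-1}$. By descending induction $W_2$ is a complement of $\im\nabla_1$. Hence $\mu_2$ is bijective, and so is $T_2$. We have obtained
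\be\label{step}
|\det T_2|=|M_2|\,|\gamma_2|\,|\mu_2|~,\qquad |\det T_k|=|M_k|^2\,|\gamma_k|\,|\mu_k|\,|\alpha_k|\quad(k\geq3)~.
\ee

Put $w_k=|\alpha_k||M_k|$ for $3\leq k\leq d$, and $w_{d+1}=1$. Let $W_k^\perp$ be the orthogonal complement of $W_k$ in $C^k$, and consider the map
\[
W_k^\perp\oplus V_{k+1}\to V_k~,\qquad(y,x)\mapsto y+M_kx~.
\]
The modulus of its determinant is $|\gamma_k||M_k|$. Now split its source as $W_k^\perp\oplus Y_{k+1}\oplus\im M_{k+1}$ and its target as $W_k^\perp\oplus W_k\oplus V_{k+2}$. The map becomes triangular, with diagonal blocks $1$, $\alpha_{k+1}$ and $M_{k+1}^\tp$. Therefore $|\gamma_k||M_k|=w_{k+1}$, and \eqref{step} becomes
\[
|\det T_2|=w_3\,|\mu_2|~,\qquad|\det T_k|=w_kw_{k+1}\,|\mu_k|\quad(k\geq3)~.
\]
Finally, let $\theta_k$ be the modulus of the determinant of the addition map $W_k\oplus\ker\nabla_k\to C^k$. Then $\theta_1=\theta_d=1$. Factoring $\mu_k$ through $C^{k-1}/\ker\nabla_{k-1}$ and $\ker\nabla_k$ gives $|\mu_k|=\theta_{k-1}D_{k-1}\theta_k$. All $w_k$ and $\theta_k$ cancel in the alternating product, and \eqref{dets} follows.

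Let us return to Theorem 2. In the covariant gauge the $T_k$ are automatically invertible on $\cN$. Indeed, $T_k$ then acts on $\bigoplus_{l\geq k}C^l$ as $\nabla\nabla^\tp$ on $\im\nabla_{k-1}$ and as $\nabla+\nabla^\tp$ on the orthogonal complement, and there are no harmonic cochains in these degrees. So Lemma 2 applies in all the gauges considered.

Next we show that the constraint
\be\label{constraint}
F(U)+M_2(U)\,\pi_3=0
\ee
has no spurious solutions. In the covariant gauge its lowest component is $F+R_2^\tp\pi_3^{\low}=0$. Taking the inner product with $F$ and using \eqref{Bianchi} gives $F=0$. Injectivity of $M_2$ then gives $\pi_3=0$. This holds on the whole admissible set, whatever the size of the lattice. In a non-degenerate gauge, \eqref{constraint} and \eqref{Bianchi} give $T_3(\pi_3,0)=(-R_2F,0)=0$. So on the support of $f$ we again have $\pi_3=0$ and $F=0$. For $d=2$ there is no $\pi_3$ and nothing to prove.

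Since $T_2$ is invertible, the left side of \eqref{constraint} is a submersion along $\cN\times\{0\}$, with kernel $\ker\nabla_1$. Hence $\cN$ is a submanifold, and the first delta function in \eqref{delta} is the measure $|\det T_2|^{-1}\rd{\rm vol}$ on $\cN\times\{0\}$.

Near $\cN$ the other delta functions form a triangular system with invertible diagonal, because $\nu_k$ involves only $\bar C_3,\dots,\bar C_{k-1}$. Their product is therefore well defined. We integrate over $(\bar C_k,\pi_{k+1})$ in the order $k=d,d-1,\dots,3$. At each step $\nu_k$ is removed by a translation of the integration variables. The result is $|\det T_k|^{-1}$ for even $k$ and $\det T_k$ for odd $k$. Thus none of the ghost vertices contributes, and \eqref{dets} gives \eqref{local}.

To obtain \eqref{main}, we integrate along the orbits of the site rotations, on which the $D_k$ are constant. Let $G_U\subset G$ be the centralizer of the holonomy of a flat $U$. The stabilizer of $U$ in $G^n$ is a copy of $G_U$ with its metric multiplied by $n$. Transversally to the stabilizer, the map $g\mapsto U^g$ has Jacobian $D_0$. The integral in \eqref{local} along one orbit is therefore
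\be\label{orbit}
\frac{\tau(U)}{n^{\frac12\dim G_U}\Vol G_U}\int\prod_x\rd g_x\;f(U^g)~,\qquad
\tau(U)=\prod_{k=0}^{d-1}D_k^{(-1)^k}~.
\ee
Here $\tau$ is the Reidemeister torsion, taken with respect to orthonormal bases of harmonic cochains.

If $K$ is contractible, $\cN$ is the orbit of $U=1$. Then $G_U=G$ and $\nabla$ is the ordinary coboundary, so $\cH^k=0$ for $k\geq1$. Let $v_k$ be the covolume of the lattice of integer $k$-cocycles in its linear span. The integer $k$-cochains modulo cocycles form a lattice of covolume $1/v_k$. The coboundary maps it bijectively onto the integer $(k+1)$-cocycles. Hence $D_k=(v_kv_{k+1})^{\dim G}$. Since $v_0=\sqrt n$ and $v_d=1$, we get $\tau=n^{\frac12\dim G}$, and \eqref{orbit} becomes \eqref{main}. This completes the proof.\footnote{For $d=4$, the two finite gauge parameters of \cite{BK} correspond to adding multiples of $\la\pi_3,\pi_3\ra$ and $\la\pi_4,\pi_3'\ra$ to \eqref{I} in the covariant gauge. The first term vanishes on the support of the delta functions. The second puts a constant $\xi$ in the lower right corner of $T_3$. On each pair of singular vectors of $\nabla_3$ this gives a block $\left(\begin{smallmatrix}0&\lambda\\ \lambda&\xi\end{smallmatrix}\right)$, whose determinant does not depend on $\xi$. So the theorem covers these gauges too.}

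\medskip
It remains to see what happens on other topologies. When $\cH^k\neq0$ for some $k\geq2$, the field $B_k$ has zero modes and \eqref{Z} needs a prescription. We adopt the usual one of omitting them. In the language of \cite{CMR}, the residual fields are set to zero.

More precisely, call a flat $U$ regular if, near $U$, the set $\cN$ is a submanifold with tangent spaces $\ker\nabla_1$ and the ranks of all $\nabla_k$ are constant. Over the regular set, the spaces $\widehat C^k=\im\nabla_{k-1}\oplus\im\nabla_k^\tp$, $k\geq2$, form smooth bundles. Extend them smoothly to a neighbourhood. Then replace $C^k$ by $\widehat C^k$ in \eqref{M}--\eqref{T}, projecting $q_k$ and $\sigma_k$ orthogonally.

{\it With this prescription, \eqref{local} holds for any $K$, for all $f$ supported sufficiently close to a given compact set of regular points. It holds for any extension of the bundles and in any gauge in which the $T_k$ are invertible at those points, in particular in the covariant gauge.}

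Indeed, the sequence $C^1\to\widehat C^2\to\dots\to\widehat C^d\to0$ is exact and has the same $D_k$, so Lemma 2 applies to it. Only the analysis of \eqref{constraint} changes. Near the compact set $M_2$ is injective, so every solution obeys $|\pi_3|\leq{\rm const}\,|F|$ and lies close to $\cN\times\{0\}$. There, invertibility of $T_2$ shows that the solutions form a manifold of dimension $\dim\ker\nabla_1$. It contains $\cN\times\{0\}$, which has the same dimension, so the two coincide locally. The rest of the proof is unchanged.

To check regularity in examples, note that near a flat $U$ the components of $F$ along $\im\nabla_1$ cut out a manifold of dimension $\dim\ker\nabla_1$ containing $\cN$. So if $\cN$ contains a submanifold of this dimension through $U$, it equals that submanifold near $U$.

Suppose first that $\pi_1(K)$ is finite. Then $\cH^1(U)=0$, since the first cohomology of a finite group in a real representation vanishes. Every orbit thus has dimension $\dim\ker\nabla_1$, and is regular and open in $\cN$. By compactness there are finitely many orbits. They are labelled by the conjugacy classes of homomorphisms $\rho:\pi_1(K)\to G$. With $U_\rho$ a representative, \eqref{orbit} gives
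\be\label{finite}
Z[f]=\sum_{[\rho]}\frac{\tau(U_\rho)}{n^{\frac12\dim G_{U_\rho}}\Vol G_{U_\rho}}\int\prod_x\rd g_x\;f(U_\rho^g)~.
\ee
Each term is a $\sigma$-model twisted by $\rho$, and all the weights are positive. If $\rho$ is non-trivial, the holonomy around some loop differs from the identity in that sector. In the untwisted $\sigma$-model this never happens. Hence, {\it for finite $\pi_1(K)$, the normalized correlators of the two models agree if and only if every homomorphism $\pi_1(K)\to G$ is trivial.} In particular, they agree on every simply connected triangulated manifold, for any metric.

Consider now $G=SU(N)$ on a periodic lattice with sides $L_\mu\geq3$, so that $n=\prod_\mu L_\mu$. Let $\bT$ be the diagonal subgroup, of dimension $r=N-1$. Commuting unitary matrices can be diagonalized simultaneously. Every flat configuration is therefore a rotation of a constant one, $U_{x,x+\hat\mu}=t_\mu\in\bT$. Call $t$ generic if no root is trivial on all the holonomies $t_\mu^{L_\mu}$. In that case $G_U=\bT$.

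On the mode with momentum $p$ and adjoint weight $\alpha$, the operator $\nabla$ is exterior multiplication by the vector $z_\mu=\alpha(t_\mu)\re^{\ri p_\mu}-1$. For generic $t$, this vector vanishes only when $p=0$ and $\alpha$ is trivial. So the ranks are constant, and $\ker\nabla_1$ is spanned by the orbit directions and the variations of $t$. The generic points are thus regular. The remaining points are not, since the ranks drop there. We define $Z$ by integrating over the regular set.

When $z\neq0$, the operator $\nabla_k$ has $\binom{d-1}{k}$ non-zero singular values on the mode, all equal to $|z|$. Since $\sum_k(-1)^k\binom{d-1}{k}=0$, we find $\tau=1$. The variations of $t$ are orthogonal to the orbits and have Jacobian $n^{rd/2}$. Each generic orbit contains $N!\,n^r$ configurations $t$, related by permutations and by $L_\mu$-th roots of the identity. Combining these factors with \eqref{orbit} gives
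\be\label{torus}
Z[f]=\frac{n^{r(d-3)/2}}{N!\,\Vol\bT}\int_{\bT^d}\rd t\int\prod_x\rd g_x\;f\big(\{g_x^{-1}t_\mu\,g_{x+\hat\mu}\}\big)~.
\ee
The periodic Freedman-Townsend model is thus the $\sigma$-model averaged uniformly over twisted boundary conditions. At finite volume it differs from the periodic $\sigma$-model.

The difference does not affect the bulk thermodynamics. Take the action \eqref{S0} with equal weights. A site rotation moves the twist onto $d$ hyperplanes, which contain $n\sum_\mu L_\mu^{-1}$ links in all. The action per link is bounded, and the logarithm of the prefactor in \eqref{torus} is $O(\log n)$. So the free energies per site of the two models differ by $O\big(\sum_\mu L_\mu^{-1}+n^{-1}\log n\big)$. Moreover, the hyperplanes can be placed far from any fixed finite region. The conditional distribution of the $g_x$ in that region, given the other spins, is then that of the $\sigma$-model. Every infinite-volume limit of the normalized measure \eqref{torus} therefore comes from a Gibbs state of the $\sigma$-model.

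\medskip
Finally, we introduce sources, taking $K$ contractible. Sources for $H$, the ones considered in \cite{BK}, are already contained in $f$. So are the Wilson lines, which \eqref{main} maps to the two-point operators $g_x^{-1}g_y$ at any separation.

One can also couple a source $A\in C^1$ to the field strength of $B$, by replacing $U_e$ with $\re^{A_e}U_e$ in $I$ but not in $f$. To first order in $A$, this adds to $I$ the term $\la A,\nabla_1^\tp B\ra$, up to terms that vanish on $\cN$ or contain ghosts or multipliers. The cochain $\nabla_1^\tp B$ is the lattice form of $*\nabla B$. By invariance of the Haar measure, the shift can be moved from $I$ to $f$. For small $A$ the shifted $f$ still satisfies the hypotheses of Theorem 2, and the shifted $\chi$ equals 1 on $\cN$. We obtain
\be\label{sources}
Z(A,\cO)=\frac1{\Vol G}\int\prod_x\rd g_x\;\big(\cO\,\re^{-S_0}\big)\Big(\big\{\re^{-A_{xy}}g_x^{-1}g_y\big\}\Big)~.
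\ee
For the action \eqref{S0}, the right side is the $\sigma$-model minimally coupled to an external gauge field $A$, which need not be flat. Derivatives at $A=0$ express all mixed correlators of the tensor field strength and $H$ through $\sigma$-model current correlators, including the contact terms.

We have not constructed a continuum limit of either theory. However, \eqref{main} and \eqref{sources} hold at every lattice spacing and for every $S_0$. With this regularization, the two models need the same counterterms for these correlators, and any scaling limit that exists for one exists for the other and coincides with it.

\end{document}
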